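# The zeros of the Duke–Jenkins and Miller bases of modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duke and Jenkins proved that the canonical forms $q^m+O(q^{\ell+1})$ of weight $12\ell+k'$ have all their zeros on the unit circle when $\ell-m\ge|\ell|$. We determine the limiting distribution of the zeros in the whole remaining range, for both signs of the weight. The zeros leave the circle along a Szegő-type curve, and we find the four exact thresholds in $m/\ell$. For the Miller basis we also find the second-order terms of the thresholds. This corrects a conjecture of Chiriac and Jorza and decides two conjectures of Zilka.

## 1. Introduction

Write an even integer as $k=12\ell+k'$ with $k'\in\{0,4,6,8,10,14\}$. For each $m\le \ell$ there is a unique weakly holomorphic modular form of level one and weight $k$ with
$$g_{k,m}=q^m+O(q^{\ell+1})=\Delta^\ell E_{k'}P_{k,m}(j),\qquad q=e^{2\pi i\tau}.$$
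Here $E_0=1$, and $P=P_{k,m}$ is monic of degree $D=\ell-m$. These forms make up the Duke–Jenkins basis. Those with $m\ge0$ make up the Miller basis of $M_k$.

Let $\mathcal F$ be the closed standard fundamental domain with its boundary identifications, so that $j:\mathcal F\to\mathbb C$ is a bijection. By *the zeros* of $g_{k,m}$ we mean the $D$ roots of $P$, viewed in $\mathcal F$. Put $\rho=e^{2\pi i/3}$. The arc
$$\mathcal A=\{ie^{i\theta}:0\le\theta\le\pi/6\}=j^{-1}[0,1728]$$
joins $i$ to $\rho$.

### Previous results

Below, $\delta$ stands for $m/\ell$ or its limit.

* Duke and Jenkins [DJ] proved that all zeros lie on $\mathcal A$ if $D\ge|\ell|$, and observed that this can fail otherwise.
* Rudnick [Ru] located the zeros for fixed $D$.
* Raveh [Ra] proved that all zeros lie on $\mathcal A$ if $m\ge1$ and $\ell>4.5m+9.5$.
* Zilka [Z] computed the power sums of the roots. They force at least one zero off $\mathcal A$ when $3/\pi<\delta<1$, and give the limit distribution when all zeros are on $\mathcal A$. Zilka conjectured that for $k=12\ell$ zeros first leave $\mathcal A$ at $m=\frac58\ell+O(1)$, and that in the Miller basis $P$ has no root in $[1728,\infty)$.
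* The strongest results are those of Chiriac and Jorza [CJ]. For large $|k|$ they proved, with computer assistance, that all zeros lie on $\mathcal A$ if $\delta<0.6194$ or $\delta>1.1598$. They gave lower bounds for the proportion on $\mathcal A$ in between. They also found a logarithmic Szegő curve when $D\to\infty$ with $D<c\log|k|/\log\log|k|$, $c<1$.

Chiriac and Jorza conjectured [CJ, Conjecture C] that for every $\delta$ the zeros approach the upper hull of $\mathcal A$ and a translate of that curve. This predicts the thresholds $0.6265$, $0.9551$, $1.1040$ and $1.1609$. To my knowledge, the zeros off $\mathcal A$ had not been located for any limiting ratio $\delta\neq1$.

### New results

By [DJ] we may assume $1\le D\le|\ell|$. For $\delta\in[0,2]\setminus\{1\}$ and $\tau=x+iy$, put
$$\varepsilon=\operatorname{sgn}(1-\delta),\qquad u_\delta(\tau)=-\varepsilon\bigl(\log|\Delta(\tau)|+2\pi\delta y\bigr).$$
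Let $x_\delta=0$ if $\delta<1$ and $x_\delta=-\frac12$ if $\delta>1$. By Lemma 1 there is a unique $\tau_\delta=x_\delta+iy_\delta$ with
$$E_2(\tau_\delta)=\delta,\qquad y_\delta>y_*:=\frac{\log 20}{2\pi}=0.476\ldots$$
Put $u_\delta^*=u_\delta(\tau_\delta)$ and
$$\Gamma_\delta=\{y\ge y_\delta,\ u_\delta=u_\delta^*\},\qquad \Omega_\delta=\{y> y_\delta,\ u_\delta>u_\delta^*\}.$$
The curve $\Gamma_\delta$ is a periodic graph with a corner at $\tau_\delta$, and $\Omega_\delta$ is the region above it. On $Z_\delta=(\Gamma_\delta\cap\mathcal F)\cup(\Omega_\delta\cap\mathcal A)$ define
$$d\mu_\delta=\frac{|E_2(\tau)-\delta|}{|1-\delta|}\,|d\tau|\ \text{ on }\Gamma_\delta\cap\mathcal F,\qquad 
d\mu_\delta=\frac{2}{1-\delta}\Bigl(\frac3\pi-\delta\cos\theta\Bigr)d\theta\ \text{ on }\Omega_\delta\cap\mathcal A .$$

**Theorem 1.** Let $|\ell|\to\infty$ and $m/\ell\to\delta\in[0,2]$.

(a) If $\delta\ne1$, the normalized counting measure of the zeros converges weakly to $\mu_\delta$. If also $\delta\notin\{3/\pi,\,2\sqrt3/\pi\}$, the set of zeros converges to $Z_\delta$ in the Hausdorff metric.

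(b) If $\delta=1$ and $D\to\infty$, the set of numbers $24\ell e^{2\pi iz}/D$, with $z$ a zero, converges to the Szegő curve $\{|\omega e^{1-\omega}|=1,\ |\omega|\le1\}$.

There is a unique $\delta_+<1$ with $\rho\in\Gamma_{\delta_+}$ and a unique $\delta_->1$ with $i\in\Gamma_{\delta_-}$. The four thresholds are
$$\delta_+=0.6202\ldots,\qquad \frac3\pi=0.9549\ldots,\qquad \frac{2\sqrt3}\pi=1.1026\ldots,\qquad \delta_-=1.1597\ldots$$

**Theorem 2.** Let $|\ell|\to\infty$ and $m/\ell\to\delta\in[0,2]$.

(a) If $\delta<\delta_+$ or $\delta>\delta_-$, eventually all zeros lie on $\mathcal A$.

(b) If $\delta_+<\delta<3/\pi$ or $2\sqrt3/\pi<\delta<\delta_-$, the proportion of zeros on $\mathcal A$ tends to $\mu_\delta(\mathcal A)\in(0,1)$.

(c) If $3/\pi<\delta<2\sqrt3/\pi$, eventually no zero lies on $\mathcal A$.

So the conjecture of [CJ] is false as stated, and $\Gamma_\delta$ is the curve that replaces theirs. For example, when $\delta_+<\delta<0.6265$ their curve is $\mathcal A$, but a positive proportion of the zeros stays away from $\mathcal A$.

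For the Miller basis we can say more. Let $\nu=\operatorname{ord}_\rho E_{k'}\in\{0,1,2\}$ and $w(\zeta)=e^{-\zeta^2}\operatorname{erfc}(-i\zeta)$. Put
$$L=\pi\sqrt3-2\pi y_{\delta_+}\approx1.25,\qquad \kappa=\frac{18}{\pi^2E_4(i)-9}=3.353\ldots,$$
$$s_*=\sup\{s:\ \operatorname{Im}w(X-is)\ge0\text{ for all }X>0\}\in(0,\infty).$$

**Theorem 3.** Let $0\le m<\ell$.

(a) Put $m_1(k)=\delta_+\ell+L^{-1}(\nu+\frac12)\log\ell$. There is an absolute constant $C$ such that all zeros lie on $\mathcal A$ if $m\le m_1(k)-C$, and some zero lies off $\mathcal A$ if $m\ge m_1(k)+C$.

(b) Fix $\eta>0$ and let $k$ be sufficiently large.

* If $k\equiv0\pmod 4$, there is a zero on $\mathcal A$ when $4\pi m\le k+\kappa-\eta$, and none when $4\pi m\ge k+\kappa+\eta$.
* If $k\equiv2\pmod 4$, there is a zero on $\mathcal A$ when $4\pi m\le k-(2s_*+\eta)\sqrt{k/\kappa}$, and none when $4\pi m\ge k-(2s_*-\eta)\sqrt{k/\kappa}$.

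(c) $P_{k,m}(t)>0$ for all $t\ge1728$.

Part (a) disproves Zilka's first conjecture, and part (c) proves the second. Parts (a) and (b) also explain the dependence on $k$ modulo $3$ and modulo $4$ that is visible in the first table of [CJ].

### Method

The polynomial $P$ is a section of a series: it is the polynomial part, in $j$, of $q^m/(\Delta^\ell E_{k'})$. We treat it as Vargas [V] treats partial sums of entire functions, following [Sz, ESV, KKMM]. One writes the section as a Cauchy integral and moves the contour through a saddle point. The balance between residue and saddle gives the limit curve, and a scaling limit $1+Ce^{\zeta}$ along it. A collision of pole and saddle gives an erfc scaling limit. Here these two limits give Theorem 3(a) and 3(b), respectively.

The new difficulty is that the kernel has a whole modular orbit of poles, which coalesce at $i$ and $\rho$. The integral formula and the counting of sign changes come from [DJ] and [RSD]. The position of the maximum of $u_\delta$ on horizontal lines was used in [CJ]. A related comparison of orbit terms, for Poincaré series, appears in [Ki].

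## 2. The phase function

Fix $\delta\neq 1$. Put $\alpha=|1-\delta|$ and $\Phi(\tau)=\varepsilon(2\pi i\delta\tau-\log\Delta(\tau))$. Then $u=u_\delta=\operatorname{Re}\Phi$ and $\Phi'=2\pi i\varepsilon(\delta-E_2)$. We use the classical identities
$$E_2'=\tfrac{\pi i}{6}(E_2^2-E_4),\qquad E_2(i)=3/\pi,\qquad E_2(\rho)=2\sqrt3/\pi.$$

**Lemma 1.** In the half-plane $y\ge y_*$ the following hold.

(i) For fixed $y$, $u$ is a strictly decreasing function of $\operatorname{dist}(x,x_\delta+\mathbb Z)$, and $\partial_x^2u<0$ at $x=x_\delta$.

(ii) The function $y\mapsto\varepsilon(1-E_2(x_\delta+iy))$ is convex, has negative derivative, tends to $0$, and exceeds $20e^{-2\pi y}$. Hence $\tau_\delta$ exists and is unique, and $y_\delta$ decreases smoothly with $\alpha$.

(iii) We have $\partial_yu>0$ for $y\ge y_\delta$, except on $\tau_\delta+\mathbb Z$. Also $u\to\infty$ as $y\to\infty$.

*Proof.* Write $\varepsilon q=re^{i\phi}$ with $r\le1/20$, and let $\sigma(n)$ be the sum of the divisors of $n$. Then
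$$u=-\alpha\log r+\operatorname{Re}\psi(re^{i\phi}),\qquad \psi(p)=24\sum_{n\ge1}\varepsilon^{n+1}\frac{\sigma(n)}np^n .$$
Thus $\partial_yu=2\pi(\alpha-a)$, where
$$a(r,\phi)=24\sum_{n\ge1}\varepsilon^{n+1}\sigma(n)r^n\cos n\phi=\varepsilon\operatorname{Re}(1-E_2).$$
Using $\sigma(n)\le n^2$ for $n\ge4$, we get
$$\sum_{n\ge2}\sigma(n)20^{1-n}<\tfrac16,\qquad \sum_{n\ge2}n^2\sigma(n)20^{1-n}<\tfrac34 .$$
Since $|\sin n\phi|\le n|\sin\phi|$, both $\partial_\phi u$ and $\partial_\phi a$ are at most $-6r\sin\phi$ on $[0,\pi]$. This gives (i). The same bounds show that $a(r,0)>20r$, and that its first two derivatives in $\log r$ are positive. This gives (ii). For $y\ge y_\delta$ we have $a(r,\phi)\le a(r,0)\le\alpha$, with equality throughout only on $\tau_\delta+\mathbb Z$. This gives (iii). ∎

The next lemma says that, above the saddle, the highest point of each orbit dominates.

**Lemma 2.** Let $z\in\mathcal F$ and let $\tau$ be equivalent to $z$ under $SL_2(\mathbb Z)$. If $\operatorname{Im}\tau=\operatorname{Im}z$, then $u(\tau)=u(z)$. If $y_\delta\le\operatorname{Im}\tau<\operatorname{Im}z$, then $u(\tau)<u(z)$.

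*Proof.* Write $z=x+iy$ and $v=\operatorname{Im}\tau=y/|nz+d|^2$. The invariance of $y^6|\Delta|$ gives
$$u(z)-u(\tau)=\varepsilon\bigl(6\log(y/v)-2\pi\delta(y-v)\bigr).\tag{1}$$
This proves the first claim. Suppose $y_\delta\le v<y$. Then $n\ne0$, so $y\le1/v$ and $v<1$.

Let $\varepsilon=1$. The right side of (1) is concave in $y$ and vanishes at $y=v$. At $y=1/v$ it equals $u(i/v)-u(iv)$, which is positive by Lemma 1(iii). So it is positive for $v<y\le 1/v$.

Let $\varepsilon=-1$. Since $\log(y/v)<(y-v)/\sqrt{yv}$, it suffices to show that $\pi\delta\sqrt{yv}\ge3$. Lemma 1(ii) and the tangent line at $\rho$ give
$$\pi\delta\ge\pi E_2(-\tfrac12+iv)\ge3\sqrt3-2v .$$

*Case $v\ge\sqrt3/2$.* Then $\pi\delta\sqrt{yv}\ge v(3\sqrt3-2v)\ge3$.

*Case $v\le0.55$.* Then $\delta>1+20e^{-1.1\pi}>1.6$ and $yv\ge y_*\sqrt3/2>0.64^2$, which is enough.

*Case $0.55<v<\sqrt3/2$.* We claim that $y\ge4v/(1+4v^2)$. This is clear if $y\ge1$. Otherwise $y=\sin\beta$ with $\pi/3\le\beta<\pi/2$, and $\cos\beta\le|x|\le\frac12$. As $|nz+d|^2=y/v<2$, we may take $n=1$, and $|x+d|$ is $|x|$ or $1-|x|$. Hence $|z+d|^2\le2-2\cos\beta$ and $v\ge\frac12\cot(\beta/2)$. The claim follows because $4v/(1+4v^2)$ decreases for $v\ge\frac12$.

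With $p=2v$, it remains to check that $p(3\sqrt3-p)-3\sqrt{1+p^2}\ge0$ on $[1.1,\sqrt3]$. This function is concave, positive at $1.1$, and zero at $\sqrt3$. ∎

**Lemma 3.**

(i) The set $\Gamma_\delta\cap\mathcal A$ is finite.

(ii) The set $\Omega_\delta\cap\mathcal A$ is empty exactly when $3/\pi\le\delta\le2\sqrt3/\pi$.

(iii) The numbers $\delta_\pm$ exist, are unique, and have the stated values. If $\delta\notin[\delta_+,\delta_-]$, then $\mathcal F\subset\Omega_\delta$. If $\delta_+<\delta<\delta_-$, then $\Gamma_\delta$ meets $\mathcal F\setminus\mathcal A$. Finally, $\mathcal A\setminus\{\rho\}\subset\Omega_{\delta_+}$.

*Proof.* (i) Put $U(\theta)=u(ie^{i\theta})$. If $\delta<1$, Lemma 1 shows that $U$ strictly decreases as long as $\cos\theta\ge y_\delta$.

If $\delta>1$, then $U'=2\pi(B-\delta\sin\theta)$, where $B(\theta)=-\operatorname{Re}(zE_2(z))$ and $z=ie^{i\theta}$. We show that $B/\sin\theta$ strictly decreases on $(0,\pi/6]$. Differentiation gives
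$$B''+B=\operatorname{Re}(3z^2E_2'+z^3E_2'')=-48\pi\sum_{n\ge1} n\sigma(n)|q|^nT_n,$$
where
$$T_n=2\pi n\sin\omega_n-3\sin(\omega_n+\theta),\qquad \omega_n=2\pi n\sin\theta-3\theta .$$
We have $|T_n-(2\pi n-3)\sin\omega_n|\le3\theta$. Since $3\theta\le\omega_1\le\pi/2$, it follows that $T_1\ge(9-18/\pi)\theta>3.2\,\theta$. Since $0\le\omega_n\le(2\pi n-3)\theta$ and $|q|<1/230$,
$$\sum_{n\ge2}n\sigma(n)|q|^{n-1}|T_n|\le\theta\sum_{n\ge2}\frac{n\sigma(n)\bigl((2\pi n-3)^2+3\bigr)}{230^{n-1}}<2.6\,\theta .$$
Thus $(B'\sin\theta-B\cos\theta)'=(B''+B)\sin\theta<0$. As $B(0)=0$, the quotient $B/\sin\theta$ strictly decreases. So $U$ first strictly increases and then strictly decreases, where either part may be empty. This proves (i) in both cases.

(ii) By Lemma 1, $i\in\Omega_\delta$ if $\delta<3/\pi$, and $\rho\in\Omega_\delta$ if $\delta>2\sqrt3/\pi$. If $3/\pi\le\delta<1$, then $y_\delta\ge1$, so $\Omega_\delta$ misses $\mathcal A$.

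Let $1<\delta\le2\sqrt3/\pi$. Then $y_\delta\ge\sqrt3/2$. Also $U$ increases, because $B/\sin\theta$ equals $2\sqrt3/\pi$ at $\pi/6$. So at a point of $\mathcal A$ above height $y_\delta$, $u$ is smaller than at the point of $\mathcal A$ at height $y_\delta$. The latter value is at most $u_\delta^*$.

(iii) Let $z_0=\rho$ if $\delta<1$ and $z_0=i$ if $\delta>1$. Put $r_0=|q(z_0)|$ and $r=|q(\tau_\delta)|$. Then $\alpha=r\psi'(r)$ and
$$G(\delta):=u(z_0)-u_\delta^*=\alpha\log\frac r{r_0}-\psi(r)+\psi(-r_0),\qquad \frac{dG}{d\alpha}=\log\frac r{r_0}.\tag{2}$$
For $r\le r_0$ the point $z_0$ lies strictly below $\Gamma_\delta$. For $r>r_0$, $G$ strictly increases with $\alpha$. Five terms of $\psi$ give the following rounded values.

| $\varepsilon$ | $r$ | $\alpha$ | $G$ | $dG/d\alpha$ |
|---|---|---|---|---|
| $+1$ | 0.0151 | 0.379156 | −0.00073 | 1.248 |
| $+1$ | 0.0152 | 0.381781 | 0.00255 | 1.255 |
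| $-1$ | 0.0067 | 0.157596 | −0.00280 | 1.278 |
| $-1$ | 0.0068 | 0.159901 | 0.00016 | 1.292 |

So $z_0$ crosses $\Gamma_\delta$ exactly once, at $\alpha=0.3797\ldots$ and $\alpha=0.1597\ldots$ respectively. For smaller $\alpha$, the curve passes above $z_0$. For larger $\alpha$ we have $y_\delta<\sqrt3/2$, and both ends of $\mathcal A$ lie in $\Omega_\delta$. The shape of $U$ then gives $\mathcal A\subset\Omega_\delta$, and hence $\mathcal F\subset\Omega_\delta$. The last assertion holds because $U$ strictly decreases when $\delta=\delta_+$. ∎

## 3. The Cauchy integral

Put $N=|\ell|$. A subscript $N$, as in $u_N,\tau_N,y_N$, means that the parameter is $m/\ell$. We work along sequences with $m/\ell\to\delta$. We pass to subsequences freely, so $k'$ may be taken fixed. The letters $c,C$ denote positive constants independent of $N$.

Let
$$H=q^m\Delta^{-\ell}=e^{N\Phi_N},\qquad K(\tau,t)=\frac{E_{14-k'}(\tau)}{\Delta(\tau)(j(\tau)-t)}=\frac{-j'(\tau)}{2\pi i\,E_{k'}(\tau)(j(\tau)-t)} .$$
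Since $P(j)-H/E_{k'}=O(q)$, Cauchy's formula in the $j$-plane gives, for large $Y$,
$$P(t)=\int_{iY-1/2}^{iY+1/2}H(\tau)K(\tau,t)\,d\tau.\tag{3}$$
This is [DJ, Lemma 2]. Lower the contour to a height $v$ at which no point is equivalent to $z$. We get
$$E_{k'}(z)P(j(z))=\sum_{\operatorname{Im}\gamma z>v}\frac{H(\gamma z)}{(nz+d)^{k'}}+E_{k'}(z)\int_{iv-1/2}^{iv+1/2}H(\tau)K(\tau,j(z))\,d\tau.\tag{4}$$
Here $\gamma$ runs over $PSL_2(\mathbb Z)$ modulo translations on the left, and $(n,d)$ is its bottom row. The formula extends to elliptic $z$ by continuity.

**Proof of Theorem 3(c).** Formula (3) with $\ell=0$ says that $K(\tau,t)=\sum_{n\ge0}P_{k',-n}(t)q^n$. Write $\prod_{n\ge1}(1-q^n)^{-24\ell}=\sum p_nq^n$. Every $p_n$ is positive, and (3) gives
$$P_{k,m}(t)=\sum_{n=0}^Dp_{D-n}P_{k',-n}(t).$$
By the theorem of Duke and Jenkins with $\ell=0$, each monic polynomial $P_{k',-n}$ has all its roots in $[0,1728]$. So for $t\ge1728$ every term is nonnegative, and the term $n=0$ is positive. ∎

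**Proposition 4.** Let $\delta\ne1$ and $z_*\in\mathcal F$. The following hold uniformly for $z$ in a neighbourhood of $z_*$.

(a) If $z_*\in\Omega_\delta$, then
$$E_{k'}(z)P(j(z))=\sum_{\operatorname{Im}\gamma z_*=\operatorname{Im}z_*}\frac{H(\gamma z)}{(nz+d)^{k'}}+O\bigl(e^{-cN}|H(z)|\bigr).$$

(b) If $z_*$ lies strictly below $\Gamma_\delta$, then
$$P(j(z))=H(\tau_N)\sqrt{\frac{2\pi}{N|\Phi_N''(\tau_N)|}}\ \bigl(K(\tau_\delta,j(z))+o(1)\bigr).\tag{5}$$

*Proof.* (a) In (4) take an admissible $v\in(y_\delta,\operatorname{Im}z_*)$ with $u(x_\delta+iv)<u(z_*)$. The integral is exponentially smaller than $H(z)$ by Lemma 1(i). So are the finitely many omitted terms, by Lemma 2.

(b) By Lemma 2, $u<u_\delta^*$ at every point equivalent to $z_*$ of height at least $y_\delta$. In particular $\tau_\delta$ is not such a point. There are finitely many of them modulo $1$. Surround them by small discs on which $u<u_\delta^*-c$.

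Move the contour in (3) to the boundary of the half-plane $y>y_N$ with these discs removed. By Lemma 1(i), everything outside a short horizontal segment about $\tau_N$ contributes $O(e^{-cN}|H(\tau_N)|)$. On that segment, $\Phi_N'(\tau_N)=0$ and $\Phi_N''(\tau_N)\le-c$. Laplace's method gives (5). ∎

The main term in (5) can vanish only if $\tau_\delta$ is elliptic. Modulo $1$, the elliptic points above height $y_*$ are $i$, $\rho$ and $(-1+i)/2$. The last requires $\delta>1.6$, and then case (b) does not occur, by Lemma 3(iii). So the main term is nonzero unless $\delta\in\{3/\pi,2\sqrt3/\pi\}$.

## 4. Proofs of Theorems 1 and 2

### Theorem 1(a) for $\delta\notin\{3/\pi,2\sqrt3/\pi\}$

The two excluded values are treated in Section 7.

Take $v=2+y_\delta$ in (4). If $\operatorname{Im}z$ exceeds a suitable constant, the single term $H(z)$ dominates the integral. So the roots of $P$ stay bounded.

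Define a continuous function $\mathcal U$ on $\mathbb C$ by $\mathcal U(j(z))=u_\delta(z)$ for $z\in\mathcal F\cap\Omega_\delta$, and $\mathcal U=u_\delta^*$ elsewhere. For $z_*\notin\mathcal A$, the sum in Proposition 4(a) has one term. Therefore
$$N^{-1}\log|P|\to\mathcal U\quad\text{locally uniformly off }j(Z_\delta).$$
In particular, the zeros accumulate only on $Z_\delta$.

We use the following standard fact [H, Theorem 4.1.9]. Suppose a sequence of subharmonic functions on $\mathbb C$ is locally bounded above and does not tend locally uniformly to $-\infty$. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function, which bounds the upper limit of that subsequence at every point.

Since $j(Z_\delta)$ has area zero, $N^{-1}\log|P|\to\mathcal U$ in $L^1_{\rm loc}$. Hence the normalized zero measures converge to $(2\pi\alpha)^{-1}\nabla^2\mathcal U$. This measure has no atoms, because $\mathcal U$ is locally bounded. Its density is $(2\pi\alpha)^{-1}$ times the jump of the normal derivative of $\mathcal U\circ j$.

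Across $\Gamma_\delta$ the jump is $|\Phi'|=2\pi|E_2-\delta|$. Across $\Omega_\delta\cap\mathcal A$ it is the radial derivative of $u(z)-u(-1/z)$, which by (1) equals $\varepsilon(12-4\pi\delta\cos\theta)$. This gives $\mu_\delta$.

The densities vanish at only finitely many points, and by Lemma 3(i) the set $Z_\delta$ has no isolated points. So $\operatorname{supp}\mu_\delta=Z_\delta$, and every point of $Z_\delta$ is a limit of zeros. ∎

### The case $\delta=1$

Put $\varrho=D/(24\ell)\to0$, $q=\varrho\zeta$ and $t=1/(\varrho\omega)$, allowing $\omega=\infty$. Then (3) becomes
$$\varrho^DP(t)=\frac1{2\pi i}\oint e^{D(f(\zeta)+O(\varrho\zeta^2))}\,\frac{1+O(\varrho\zeta)}{1-\zeta/\omega+O(\varrho\zeta)}\,\frac{d\zeta}\zeta,\qquad f(\zeta)=\zeta-\log\zeta .$$
The error terms are holomorphic in $|\zeta|\le2$ and independent of $\omega$.

Suppose $D\to\infty$. Expand the circle until it passes through the real saddle $1+O(\varrho)$, avoiding a small disc about the pole as in Proposition 4(b). There is at most one pole in question, at $\zeta=\omega(1+O(\varrho))$.

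Inside the Szegő curve we have $|\omega|<1$ and $\operatorname{Re}f(\omega)>1$. There the residue dominates, uniformly also as $\omega\to0$, and $D^{-1}\log|\varrho^DP|\to\operatorname{Re}f(\omega)$.

Outside the curve we have $|\omega|>1$ or $\operatorname{Re}f(\omega)<1$. There the saddle dominates, with nonzero limiting amplitude $1/(1-1/\omega)$, and the limit is $1$.

So the roots accumulate only on the curve. They accumulate at each of its points, since the limit function is not harmonic near any of them. As $j\sim1/q$, this proves Theorem 1(b).

For $t\in[0,1728]$ we have $\omega\to\infty$ uniformly, so $P(t)\ne0$ eventually. This remains true for fixed $D$, since the integral then tends to $D^D/D!$. This proves Theorem 2(c) for $\delta=1$. ∎

### Theorem 2 for $\delta\ne1$

Part (c) follows from Theorem 1(a). Indeed, the proof of Lemma 3(ii) shows that $\mathcal A$ lies strictly below $\Gamma_\delta$ in this open range.

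For (a) and (b), put $\chi(\theta)=k\theta/2-2\pi m\sin\theta$, and define the real function $\mathcal E$ by
$$e^{ik\pi/4+ik\theta/2+2\pi m\cos\theta}g_{k,m}(ie^{i\theta})=2\cos\bigl(k\pi/4+\chi(\theta)\bigr)+\mathcal E(\theta).\tag{6}$$
The left side has modulus $|E_{k'}P(j)/H|$. The cosine is the contribution of $\gamma z=z$ and $\gamma z=-1/z$ in (4).

On a closed subarc of $\Omega_\delta\cap\mathcal A$, Proposition 4(a) leaves only one other term that need not be exponentially small. It is $\gamma z=-1/(z+1)$, for $z$ near $\rho$. By Lemma 2 and $|z+1|\ge1$, it contributes at most $1$ to $|\mathcal E|$. Hence $|\mathcal E|\le1+o(1)$ on the subarc. So there is a zero between any two points where $k\pi/4+\chi$ takes consecutive values in $\pi\mathbb Z$.

In case (a) the subarc can be all of $\mathcal A$. The phase runs from $k\pi/4$ to $k\pi/4+\pi(D+k'/12)$. For each of the six values of $k'$, this closed interval contains $D+1$ multiples of $\pi$. This accounts for all $D$ zeros.

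In case (b), each closed subarc $I\subset\Omega_\delta\cap\mathcal A$ carries at least $D\mu_\delta(I)-o(D)$ zeros. Weak convergence gives the matching upper bound for the closed set $\mathcal A$. Lemma 3 gives $0<\mu_\delta(\mathcal A)<1$. ∎

## 5. The first zero to leave the arc

We prove Theorem 3(a). It suffices to consider sequences with $m-m_1(k)\to\pm\infty$. By Theorems 1 and 2 we may assume $m/\ell\to\delta_+$. Put
$$X_N=N^{\nu+1/2}e^{NG(m/\ell)}.$$
By (2), $G(\delta)=-L(\delta-\delta_+)+O((\delta-\delta_+)^2)$, and $G$ is decreasing near $\delta_+$. Thus $X_N\to\infty$ if $m-m_1(k)\to-\infty$, and $X_N\to0$ if $m-m_1(k)\to+\infty$.

The number $y_{\delta_+}\approx0.667$ lies strictly between $\sqrt3/6$ and $\sqrt3/2$, the two greatest heights in the orbit of $\rho$. So for $z$ near $\rho$, formula (4) with $v=y_N$ reads
$$E_{k'}(z)P(j(z))=H(z)+\frac{H(-1/z)}{z^{k'}}+\frac{H(-1/(z+1))}{(z+1)^{k'}}+E_{k'}(z)I(z).\tag{7}$$
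By Laplace's method, $I(z)$ is given by the right side of (5). In particular $|I(z)|\asymp N^{-1/2}e^{Nu_N^*}$. Note also that $\partial_xu_N(\rho)=0$ and $\partial_yu_N(\rho)\ge c$.

**Suppose $X_N\to\infty$.** For $z\in\mathcal A$ near $\rho$ we have $u_N(z)\ge u_N(\rho)+c|z-\rho|$. So the last term of (7) contributes to $|\mathcal E|$ at most
$$CX_N^{-1}(N|z-\rho|)^\nu e^{-cN|z-\rho|}=o(1).$$
The rest of $\mathcal A$ lies in $\Omega_{\delta_+}$. Hence $|\mathcal E|\le1+o(1)$ on all of $\mathcal A$, and all zeros lie on $\mathcal A$ as before.

**Suppose $X_N\to0$.** At $z=\rho+ih$ with small $h>0$,
$$\left|\frac{H(z)}{E_{k'}(z)I(z)}\right|\asymp X_N(Nh)^{-\nu}e^{N(u_N(z)-u_N(\rho))}.$$
This tends to $0$ when $Nh$ is fixed. It tends to $\infty$ when $h$ is fixed, because $G(m/\ell)\to0$. So the left side equals $1$ at some $z_N=\rho+ih_N$ with $h_N\to0$ and $Nh_N\to\infty$.

Let $z=z_N+\zeta/N$ with $\zeta$ bounded. Modulo $1$, the maps $-1/z$ and $-1/(z+1)$ are rotations by $\pm2\pi/3$ about $\rho$. Their values therefore have height $\sqrt3/2-(\frac12+o(1))h_N$. So the middle terms of (7) are $O(e^{-cNh_N}|H(z)|)$. Along a subsequence we obtain, locally uniformly,
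$$\frac{P(j(z_N+\zeta/N))}{I(z_N)}\longrightarrow1+\omega e^{\Phi'(\rho)\zeta},\qquad|\omega|=1 .$$
By Hurwitz's theorem there is a zero $z=z_N+O(1/N)$. It satisfies $j(z)\sim j(z_N)<0$, so it is not on $\mathcal A$. ∎

## 6. The last zero to leave the arc

We prove Theorem 3(b). By Theorem 2 we may assume $m/\ell\to3/\pi$. Put
$$\lambda=k-4\pi m,\qquad \Lambda=\frac k{4\kappa},\qquad \iota=\operatorname{ord}_iE_{k'}.$$
Thus $\iota=0$ if $4\mid k$, and $\iota=1$ otherwise. We may assume $\lambda/(4\sqrt\Lambda)\to s\in[-\infty,\infty]$.

Modularity and the reality of the coefficients show that $e^{ik\theta/2}(\Delta^\ell E_{k'})(ie^{i\theta})$ is real and even if $\iota=0$, and imaginary and odd if $\iota=1$. For small $|\theta|$ it follows that
$$\frac H{E_{k'}}(ie^{i\theta})=C_N\,V(\theta)\,e^{i\chi(\theta)}(i\theta)^{-\iota},\qquad C_N>0,\quad C_N\asymp e^{Nu_N(i)} .\tag{8}$$
Here $V$ is $\exp N(u_N(ie^{i\theta})-u_N(i))$ times a fixed positive even analytic function, and $V(0)=1$. Also
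$$\chi(\theta)=\tfrac\lambda2\sin\theta+\tfrac k2(\theta-\sin\theta).\tag{9}$$
If $s=\pm\infty$, Lemma 1(ii) gives $y_N=1\mp h$ with $h\asymp|\lambda|/N$. Then $h\to0$ and $h\sqrt N\to\infty$.

### The case $s=-\infty$

Let $t\in[0,1728]$. We may use the line $y=y_N=1+h$ in (3). On the disc of radius $h$ about any point of this line, $j$ is univalent and omits $t$. Koebe's quarter theorem gives $|j'/(j-t)|\le4/h$. Hence $\partial_\tau K/K=O(1/h)$ on the line, uniformly in $t$. Therefore
$$\frac{P(t)}{H(\tau_N)K(\tau_N,t)}=\int_{-1/2}^{1/2}\frac{H(\tau_N+x)}{H(\tau_N)}dx+O\Bigl(\int_{\mathbb R} e^{-cNx^2}(e^{C|x|/h}-1)\,dx\Bigr).$$
The first term is $\asymp N^{-1/2}$ and the second is $o(N^{-1/2})$. So there is no zero on $\mathcal A$.

### The case $s=+\infty$

Use (4) with $v=y_N=1-h$ and $z=ie^{i\xi}$, where $2\le\lambda\xi\le20$. Then $\xi=o(h)$, so $z-\tau_N\sim ih$ and $|H(z)|\ge|H(\tau_N)|$. The two residues contribute $2\operatorname{Re}(H/E_{k'})(z)$ to $P(j(z))$, and
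$$|(H/E_{k'})(z)|\ge ch^{-\iota}|H(\tau_N)|.$$
On the line we have $|j(\tau)-j(z)|\ge c|\tau-i|^2$, so $K=O(h^{-1-\iota})$. The integral is thus $O(N^{-1/2}h^{-1-\iota}|H(\tau_N)|)$, which is $o(|(H/E_{k'})(z)|)$. Since $\chi(\xi)=\lambda\xi/2+o(1)$ varies by more than $2\pi$, the polynomial $P$ changes sign. So there is a zero on $\mathcal A$.

### Finite $s$: the erfc limit

Consider any sequence $\xi\in(0,\pi/6]$, and assume $\xi\to\xi_\infty$. Fix a small $a>0$, with $a<\xi_\infty/2$ if $\xi_\infty>0$. In (3), with $t=j(ie^{i\xi})$, use the contour consisting of the arc $\{ie^{i\theta}:|\theta|\le a\}$ and two horizontal segments. If $\xi<a$, pass above the two poles on the arc.

We have $\Phi''(i)=-6/\kappa$. Hence $V(X/\sqrt\Lambda)\to e^{-X^2}$. This function of $X$ and its first two derivatives are $O(e^{-X^2/2})$ for $|X|\le a\sqrt\Lambda$. By Lemma 1(i), the horizontal segments contribute $O(C_Ne^{-cN})$.

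Put $T(\theta)=1728-j(ie^{i\theta})$, an even function with a double zero at $0$. The half-residues and the symmetry $\theta\mapsto-\theta$ give
$$P(t)=\mathbf 1_{\xi<a}\operatorname{Re}\frac H{E_{k'}}(ie^{i\xi})-\frac1{2\pi}\,\mathrm{PV}\!\!\int_{-a}^a\operatorname{Im}\frac H{E_{k'}}(ie^{i\theta})\,\frac{T'(\theta)\,d\theta}{T(\xi)-T(\theta)}+O(C_Ne^{-cN}).\tag{10}$$
Write the kernel as $2\theta R(\theta,\xi)/(\xi^2-\theta^2)$. Here $R$ is smooth, positive and even in $\theta$, and $R(0,0)=1$. Substitute $\theta=X/\sqrt\Lambda$ and $\xi=\Xi/\sqrt\Lambda$. Then
$$Q:=\frac{P(t)}{C_N\Lambda^{\iota/2}}=\mathbf 1_{\xi<a}V(\xi)\operatorname{Re}\frac{e^{i\chi(\xi)}}{(i\Xi)^\iota}+\mathrm{PV}\!\!\int_{|X|\le a\sqrt\Lambda}\frac{\mathcal G(X)\,dX}{\Xi^2-X^2}+O(e^{-cN}),\tag{11}$$
where
$$\mathcal G=-\tfrac1\pi VRX\sin\chi\quad(\iota=0),\qquad \mathcal G=\tfrac1\pi VR\cos\chi\quad(\iota=1).$$
Let $M=(1+|\lambda|)/\sqrt\Lambda$ if $\iota=0$, and $M=1$ if $\iota=1$. By (9), the even function $\mathcal G$ and its first two derivatives are $O(Me^{-X^2/4})$.

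**Bounded $\Xi$.** Subtract $\mathcal G(\Xi)$ from the numerator in (11). This changes the integral by $O(\Lambda^{-1/2})$, and dominated convergence then applies, with $\chi\to2sX$. For $\operatorname{Im}\zeta>0$,
$$\frac1{\pi i}\int_{\mathbb R}\frac{e^{-X^2+2isX}}{X-\zeta}\,dX=e^{-s^2}w(\zeta-is).$$
Taking boundary values by Plemelj's formula, we find
$$Q=o(1)+e^{-s^2}\begin{cases}\operatorname{Re}w(\Xi-is),&\iota=0,\\ \operatorname{Im}w(\Xi-is)/\Xi,&\iota=1.\end{cases}\tag{12}$$

**The range $\Xi\to\infty$.** Splitting at $|X|=\Xi/2$ shows that the principal value in (11) equals $\Xi^{-2}(\int\mathcal G+o(M))$. With $R_0=R(0,\xi_\infty)>0$, dominated convergence gives
$$\int\mathcal G=\begin{cases}-\dfrac{R_0e^{-s^2}}{4\sqrt{\pi\Lambda}}\bigl(\lambda+\kappa+o(1+|\lambda|)\bigr),&\iota=0,\\[2mm] R_0e^{-s^2}/\sqrt\pi+o(1),&\iota=1.\end{cases}\tag{13}$$
For $\iota=0$ and $s\ne0$, this uses $\int e^{-X^2}X\sin(2sX)\,dX=\sqrt\pi se^{-s^2}$. For $\iota=0$ and $s=0$, it uses the pointwise expansion
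$$\sqrt\Lambda\,\sin\chi=\tfrac12\lambda X+\tfrac13\kappa X^3+o(1+|\lambda|),\tag{14}$$
which follows from (9).

### Conclusion for $k\equiv0\pmod4$

Recall that $P(1728)>0$. If $\lambda+\kappa\ge\eta$, then (13) gives $Q<0$ for fixed $\xi$. So there is a zero on $\mathcal A$.

Let $\lambda+\kappa\le-\eta$. Then $s\le0$. For bounded $\Xi$, (12) gives $Q>0$, since $\operatorname{Re}w>0$ on the closed upper half-plane. For $\Xi\to\infty$, the principal value is at least $cM\Xi^{-2}$ by (13). The first term of (11) is at least $-V|\chi|\ge-CMe^{-\Xi^2/4}$. So again $Q>0$. The sequence $\xi$ was arbitrary, so eventually there is no zero on $\mathcal A$.

### Conclusion for $k\equiv2\pmod4$

By (13), $Q>0$ when $\Xi\to\infty$. It remains to study $W(\Xi,s)=\operatorname{Im}w(\Xi-is)$.

The function $W(\Xi,0)/\Xi=\frac2{\sqrt\pi\,\Xi}e^{-\Xi^2}\int_0^\Xi e^{p^2}dp$ is positive on $[0,\infty)$. Also $W\sim1/(\sqrt\pi\,\Xi)$ as $\Xi\to\infty$, uniformly for bounded $s$. Hence $s_*>0$. From $w(\zeta)=2e^{-\zeta^2}-w(-\zeta)$ we get $W(3\pi/(4s),s)<0$ for large $s$. Hence $s_*<\infty$.

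On the quadrant $\{\Xi>0,\ s<s_*\}$, the function $W$ is bounded and harmonic, with nonnegative boundary values, and it vanishes at $\Xi=0$. The minimum principle and Hopf's lemma give $W(\Xi,s)/\Xi>0$ for all $\Xi\ge0$ when $s<s_*$. By (12) there is then no zero on $\mathcal A$.

If $s>s_*$, then (12) gives a point where $Q<0$. Since $P(1728)>0$, there is a zero on $\mathcal A$. As $4\sqrt\Lambda=2\sqrt{k/\kappa}$, Theorem 3(b) follows. ∎

## 7. The two critical ratios

It remains to prove Theorem 1(a) when $\tau_\delta\in\{i,\rho\}$. Neither Theorem 2 nor Section 6 used this case.

Let $\mathcal R$ be the image under $j$ of the part of $\mathcal F$ strictly below $\Gamma_\delta$. By the proof of Lemma 3 it contains $j(\mathcal A\setminus\{\tau_\delta\})$, and so it is connected.

By Proposition 4, any subsequential $L^1_{\rm loc}$ limit of $N^{-1}\log|P|$ equals $\mathcal U$ above $\Gamma_\delta$ and is at most $u_\delta^*$ on $\mathcal R$. If it equals $u_\delta^*$ on $\mathcal R$, the proof in Section 4 applies. Otherwise, by the maximum principle, it is less than $u_\delta^*$ everywhere on $\mathcal R$. We show that this is impossible.

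Fix distinct $t_0,t_1\in(0,1728)$. Then $P(t_0)$ and $P(t_1)$ are $O(e^{-cN}|H(\tau_N)|)$. So are their fixed linear combinations
$$I_0=\int HK(\tau,t_0)\,d\tau,\qquad I_1=\int HK(\tau,t_0)\,\frac{j(\tau)-j(\tau_\delta)}{j(\tau)-t_1}\,d\tau .$$
Let $n_0,n_1$ be the orders at $\tau_\delta$ of the factors multiplying $H$. The pair $(n_0,n_1)$ is $(0,2)$ or $(1,3)$ at $i$. It is $(0,3)$, $(1,4)$ or $(2,5)$ at $\rho$.

Put $\Lambda'=N|\Phi_N''(\tau_N)|/2$ and $s_N=(y_N-y_\delta)\sqrt{\Lambda'}$. Laplace's method on the contour of Proposition 4(b) gives, with constants $b_r\ne0$,
$$I_r=b_rH(\tau_N)\Lambda'^{-(n_r+1)/2}\Bigl(\int_{\mathbb R}e^{-X^2}(X+is_N)^{n_r}dX+o\bigl((1+|s_N|)^{n_r}\bigr)\Bigr).$$
The integral is a nonzero constant times the Hermite polynomial $\mathsf H_{n_r}(s_N)$. So $s_N$ is bounded, and its limit points are common zeros of $\mathsf H_{n_0}$ and $\mathsf H_{n_1}$. Since $\mathsf H_0=1$, $\mathsf H_4(0)\ne0$ and $\mathsf H_5(\pm1/\sqrt2)\ne0$, the only possibility is $(n_0,n_1)=(1,3)$ with $s_N\to0$.

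In that case $\delta=3/\pi$, $\iota=0$ and $\lambda=o(\sqrt N)$. Apply (10) at $t_0$ and $t_1$. Up to an exponentially small error, $I_r/C_N$ is a nonzero constant times
$$\int_{-a}^aV\sin\chi\cdot\theta^{2r+1}\bigl(1+O(\theta^2)\bigr)\,d\theta .$$
By (14) this equals
$$\tfrac12\,\Gamma(r+\tfrac32)\,\Lambda^{-r-3/2}\Bigl(\lambda+\bigl(1+\tfrac{2r}3\bigr)\kappa+o(1+|\lambda|)\Bigr),\qquad r=0,1 .$$
But $|\lambda+\kappa|+|\lambda+\frac53\kappa|\ge c(1+|\lambda|)$. So $I_0$ and $I_1$ cannot both be exponentially small compared with $C_N=e^{o(N)}|H(\tau_N)|$. This contradiction completes the proof of Theorem 1. ∎
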